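# Expansion of a Fermi gas in a single realization of a two-dimensional optical speckle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ideal Fermi gas released from a harmonic trap into a two-dimensional speckle, in the regime where the atoms move classically. Starting from Newton's equations, we prove that for almost every fixed speckle pattern the density approaches a deterministic profile as the disorder becomes weak. No average over patterns, positions or times is taken, and the points at which the estimate can fail have stretched-exponentially small total area. The profile covers ballistic motion, diffusion and the crossover between them, and contains no low-energy cutoff. The proof requires no mixing property of the potential, which a real speckle does not have.

## I. Introduction

In an expansion experiment a cloud of cold atoms spreads through an optical speckle and is then imaged. Each image belongs to one speckle pattern, whereas theory usually supplies an average over patterns. The distinction matters because a weak smooth potential focuses trajectories into caustics and branches, which depend on the pattern.

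Beilin, Gurevich and Shapiro [1] obtained the averaged density of a Fermi cloud as a superposition of diffusion kernels, using the diffusion coefficient of Kuhn *et al.* [2]. Similar formulas describe condensates [3] and thermal clouds, and have been compared with experiments and classical simulations [4–6]. In these formulas diffusion is either assumed or obtained by keeping ladder diagrams. The case $\eta=|V_0|/E_0\gg1$ is particularly delicate. Here $V_0$ is the speckle amplitude, $1/k_0$ the grain size and $E_0=\hbar^2k_0^2/m$. At fixed $E/V_0$ the Born scattering length, of order $E/(\eta |V_0|k_0)$, becomes shorter than a grain. Moreover, as noted in [1], the low-energy cutoff is then ambiguous and percolating atoms are left out.

Rigorous work on classical motion in a weak random potential began with Kesten and Papanicolaou [7]. Momentum diffusion in the plane was proved in [8,9]. In dimensions $d\ge3$, spatial diffusion [10] and mean-square self-averaging [11] are also known. These theorems need distant parts of the potential to be nearly independent. A speckle is real-analytic, so its values in one grain determine it everywhere, and it violates this hypothesis. Results on quantum diffusion for independent lattice potentials, such as [12], do not cover it either.

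Here we derive the density for $\eta\to\infty$ with the true speckle statistics, in a single realization. We condition on a discrete set of points of a trajectory and use Gaussian integration by parts [13] in directions that leave these points fixed. From [9] we take two ideas: only tangential crossings need be excluded, and a stopped path can be continued artificially. Almost sure limits are known for the Lorentz gas, where many test particles have also been used to explore one medium [14].

Section II gives the model and the main theorem. In Sec. III we compute the deflection of an atom whose past is known, and in Sec. IV we treat many atoms in one pattern. The density is obtained in Sec. V.

## II. Basic equations and main result

Lengths are measured in units of $1/k_0$. The potential is

$$V=V_0U,\qquad U=\tfrac12|A|^2-1,$$

where $V_0$ has either sign. The two quadratures $A=(A_1,A_2)$ of the light field are independent centered Gaussian fields with covariance $\gamma(x-y)$. We assume that $\gamma$ is smooth and radial, with

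$$\gamma(0)=1,\qquad |\nabla^i\gamma(x)|\le C_i\langle x\rangle^{-3/2}\quad(i\ge0),\qquad \langle x\rangle=1+|x|. \tag{1}$$

This includes the circular aperture of [1], $\gamma=2J_1(|x|)/|x|$, and the Gaussian aperture.

Initially the phase-space density equals $(2\pi\hbar)^{-2}$ on the set $p^2/2m+m\omega^2x^2/2<E_F$ and vanishes elsewhere. It then follows the Newtonian flow in $V$. This is the usual semiclassical limit [15], in which $\hbar\to0$ with $E_F,\omega,V_0,k_0,t$ fixed, and we take it as our model. The flow exists for all times, since almost surely $|U(x)|\le C(A)\ln(2+|x|)$.

Put $R^2=2E_F/m\omega^2$ and $n_0=mE_F/2\pi\hbar^2$. Liouville's theorem, time reversal and $d^2p=m\,dE\,d\theta$ give the exact formula

$$n(r,t)=n_0\int_{V(r)}^\infty\frac{dE}{E_F}\int_0^{2\pi}\frac{d\theta}{2\pi}\;\mathbf 1\left\{\frac{|x(t)|^2}{R^2}<1-\frac{E-V(x(t))}{E_F}\right\}. \tag{2}$$

Here $x(t)$ leaves $r$ with total energy $E$ in the direction $e(\theta)=(\cos\theta,\sin\theta)$.

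We compare $x$ with a path whose direction is driven by a standard Brownian motion $B$:

$$Y(s)=r+\int_0^se(\vartheta(u))\,du,\qquad \vartheta(s)=\theta+\sigma gB(s),\qquad g=\frac{V_0}{2E}. \tag{3}$$

The initial angle $\theta$ is uniform, and

$$\sigma^2=-4\int_0^\infty\gamma(u)\gamma'(u)\,\frac{du}{u}. \tag{4}$$

This number is positive, being proportional to the second moment of the power spectrum of $U$ along a line through the origin. The associated speed, mean free path and diffusion coefficient are

$$v_E=\sqrt{2E/m},\qquad l_E=2/(\sigma g)^2,\qquad D_E=v_El_E/2 .$$

For the circular aperture, $\sigma^2=16\int_0^\infty J_1J_2\,u^{-3}du=256/45\pi$. Then $l_E=45\pi E^2/32V_0^2$, and $D_E$ is the coefficient $D_>$ of [1,2]. A subscript $F$ refers to $E=E_F$, and $t_F=l_F/v_F$.

With $R_E=R\sqrt{1-E/E_F}$, define

$$n_{\rm kin}(r,t)=n_0\int_0^{E_F}\frac{dE}{E_F}\,\mathbb P\big(|Y(v_Et)|<R_E\big), \tag{5}$$

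$$n_{\rm diff}(r,t)=n_0\int_0^{E_F}\frac{dE}{E_F}\int_{|x|<R_E}\frac{e^{-|r-x|^2/4D_Et}}{4\pi D_Et}\,d^2x. \tag{6}$$

Equation (6) is Eq. (13) of [1], with $D=D_E$ and no cutoff.

**Theorem 1.** *There is $\alpha>0$ with the following property. Let $\varepsilon=|V_0|/E_F$, and let $\mathcal N_\varepsilon$ be the set of points $r$ at which*

$$|n(r,t)-n_{\rm kin}(r,t)|\le\varepsilon^\alpha n_0 \tag{7}$$

*fails for some trap size and time in the range*

$$\varepsilon^\alpha\le R/l_F\le\varepsilon^{-\alpha},\qquad 0\le t/t_F\le\varepsilon^{-\alpha}. \tag{8}$$

*(a) For small $\varepsilon$ and every $r$, $\ \mathbb P(r\in\mathcal N_\varepsilon)\le\exp(-\varepsilon^{-\alpha})$.*

*(b) For almost every pattern $A$ there is $\varepsilon_0(A)>0$ such that $\mathcal N_\varepsilon$ has area at most $\exp(-\varepsilon^{-\alpha})$ for all $\varepsilon<\varepsilon_0(A)$.*

*(c) For all $r$, $R$ and $t>0$, $\ |n_{\rm kin}-n_{\rm diff}|\le Cn_0(t_F/t)^{1/4}$.*

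## III. Deflection of an atom in speckle disorder

With $s=v_Et$ as time, Newton's equations at energy $E>0$ read

$$\dot x=v\,e(\theta),\qquad \dot\theta=e^\perp(\theta)\cdot\nabla v,\qquad v=\sqrt{1-2gU(x)}. \tag{9}$$

Where $|gU|>1/4$ we modify $v$ smoothly so that it stays in $[1/2,2]$. This has no effect for the typical fields defined below.

Let $\lambda$ be small, and set

$$\tau=\lambda^{-4/9},\qquad \mu=\lambda\tau^2=\lambda^{1/9},\qquad \delta=\lambda^b,\qquad T=\lambda^{-\kappa},\qquad \lambda/T\le|g|\le\lambda .$$

We choose $b>0$ small, and then $\kappa>0$ much smaller. The notation $F\prec G$ means $|F|\le\delta^{-C}G$ for small $\lambda$, with $C$ independent of $b$ and $\kappa$. In this section $O(G)$ has the same meaning. Any fixed positive power of $\lambda$ therefore dominates the hidden factor.

### A. Short flights

All motion takes place in the disc $|x|<\lambda^{-3}$. We shall meet finitely many families of integrals $Q$ along straight segments in this disc. Each $Q$ is a polynomial of degree at most two in $A$, depending on a bounded number of parameters. It deviates from its mean by $1/\delta$ standard deviations with probability at most $Ce^{-c/\delta}$ [16].

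Take the parameters on a polynomially fine net, include the squared $H^8$ norms of $A$ on unit discs, and multiply smooth cutoffs of all these variables. This gives a smooth function $\chi(A)\in[0,1]$, with derivative bounded by a power of $1/\lambda$, such that $\mathbb P(\chi\ne1)\le e^{-c/\delta}$. Fields in its support will be called *typical*. For them, at all parameter values,

$$\|A\|_{C^6}\prec1,\qquad Q-\mathbb EQ\prec(\operatorname{Var}Q)^{1/2}+\lambda^{20}. \tag{10}$$

By (1), covariances are integrable along a line. Wick's theorem then gives $\operatorname{Var}Q\le C\tau$ for a single integral over a length $2\tau$. The same holds for a double integral whose kernel is bounded by $C\langle u-u'\rangle^{-3/2}$. All estimates on trajectories in this section refer to typical fields.

Consider a flight of duration at most $2\tau$ from $(x_0,\theta_0)$, and put $y(s)=x_0+se(\theta_0)$. Subscripts $\parallel$ and $\perp$ refer to this line. Let $\Delta\theta$ and $\Delta x$ be the largest deviations from straight motion. By (9) and (10),

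$$\Delta\theta\prec\lambda\tau^{1/2}+\lambda\tau(\Delta x+\Delta\theta+\lambda),\qquad \Delta x\prec\tau(\Delta\theta+\lambda).$$

Since $\mu$ is small, it follows that

$$|\theta(s)-\theta_0|\prec\lambda\tau^{1/2},\qquad |x(s)-y(s)|\prec\lambda\tau^{3/2}. \tag{11}$$

Let $\mathcal D_h$ be the derivative with respect to $A$ in the direction $h$. The variations $x'=\mathcal D_hx$ and $\theta'=\mathcal D_h\theta$ satisfy

$$\dot x'=ve^\perp\theta'+(\nabla v\cdot x'+v')e,\qquad \dot\theta'=e^\perp\cdot(\nabla^2v\,x'+\nabla v')-(e\cdot\nabla v)\theta',$$

where $v'=-gA\cdot h/v$. To propagate from time $u$ to time $s$, use the variables $(x'_\parallel,\ x'_\perp/(1+s-u),\ \theta')$. In them the free propagator is bounded, and the coefficients differ from the free ones by $O(\lambda\tau)$. The propagator is thus free up to $O(\mu)$, and Duhamel's formula gives

$$\begin{aligned}
x'_\parallel(s)&=-g\int_0^s\big[A\cdot h+O(\mu|h|_u)\big]du,\\
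x'_\perp(s)&=-g\int_0^s\big[(s-u)\,\partial_\perp(A\cdot h)+O(\mu\langle s-u\rangle|h|_u)\big]du,\\
\theta'(s)&=-g\int_0^s\big[\partial_\perp(A\cdot h)+O(\mu|h|_u)\big]du .
\end{aligned}\tag{12}$$

The integrands are evaluated at $y(u)$, and $|h|_u$ is the $C^3$ norm of $h$ on the unit disc about $y(u)$.

Describe the point reached at time $\tau$ by $P=g^{-1}(x_\parallel,x_\perp/\tau,\theta)$, and put $\|h\|=\int_0^\tau|h|_u\,du$. Call a direction $H$ *small* if $\|H\|_{C^3}\prec1/\tau$. For such $H$,

$$\mathcal D_hP\prec\|h\|,\qquad \mathcal D_H\mathcal D_hP\prec\|h\|/\tau . \tag{13}$$

The first bound follows from (12), which also gives $\mathcal D_Hx\prec\lambda\tau$ and $\mathcal D_H\theta\prec\lambda$. The second variation obeys the same linear system, with a source bilinear in $(x',\theta',h)$ and $(\mathcal D_Hx,\mathcal D_H\theta,H)$. Every term of this source carries a factor $\lambda$, except the product $\theta'\,\mathcal D_H\theta$. The source is therefore $O(\lambda^2\|h\|+\lambda|h|_u/\tau)$. Integrating it and dividing by $g$ gives the second bound.

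### B. Conditioning on the past

A *step* is a flight of duration $\tau$. Step $j$ starts at $z_j=(x_j,\theta_j)$ and ends at $z_j^+=\Phi_j(z_j;A)$. It has its own coupling, segment $y_j$, end-point coordinates $P_j$ and norm $\|\cdot\|_j$. A step either continues the preceding one or launches a new atom, with data independent of $A$. The choice between these may depend on the earlier end points.

Let $\mathcal F_k$ contain the data and end points of the steps $j<k$, the starting data of step $k$, and any auxiliary variables already drawn. Define

$$I_{jj'}=\frac1\tau\int_0^\tau\!\!\int_0^\tau\langle y_j(u)-y_{j'}(u')\rangle^{-3/2}\,du\,du' .$$

The past is *admissible* if $\sum_{j'\ne j}I_{jj'}<\mu$ for every $j$, with both indices less than $k$.

Follow the atom from $z_k$, with reference line $y(s)$. For $a=0,1$, let $\xi^a$ be its deflection during the window $J=[a\tau,(a+1)\tau]$. We replace $\xi^a$ by zero if it exceeds the bound (11) for typical fields. For a point $y$, let $d=1+\operatorname{dist}(y,y(J))$, and let $|y_\perp|$ be its distance from the reference line. Put

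$$w(y)=(1+|y_\perp|)\,d^{-5/2}+\lambda\tau\,d^{-3/2},\qquad W^a=\sum_{j<k}\int_0^\tau w(y_j(u))\,du . \tag{14}$$

**Lemma.** *If the past is admissible and $\mathbb P(\chi\ne1|\mathcal F_k)\le e^{-1/\sqrt\delta}$, then*

$$\begin{aligned}
\mathbb E[\xi^a|\mathcal F_k]&\prec\lambda W^a+\lambda^2\tau\mu,\\
\mathbb E[(\xi^a)^2|\mathcal F_k]-\sigma^2g^2\tau&\prec\lambda^2\tau^{1/2}W^a+\lambda^2\tau\mu .
\end{aligned}\tag{15}$$

*Proof.* We omit the index $a$. Until the last part of the proof, the points $Z=(z_j^+)_{j<k}$, and hence all starting points, are free parameters which are not differentiated.

For a smooth vector field $X(A)$ with values in the Cameron–Martin space of $A$, Gaussian integration by parts reads [13]

$$\mathbb E[\mathcal D_XG]=\mathbb E[G\,\mathcal D^*X],\qquad \mathcal D^*X=(X,A)-\operatorname{tr}\mathcal DX .$$

The pairing satisfies $(\gamma(\cdot-x),A_i)=A_i(x)$. Also $\mathcal D^*(GX)=G\,\mathcal D^*X-\mathcal D_XG$.

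*(i) A vector field that produces the deflection.* Set

$$X(y)=-g\int_J\frac{A(x(s))}{v(x(s))}\,f_s(y)\,ds,\qquad f_s(y)=-e^\perp(\theta(s))\cdot\nabla\gamma(y-x(s)).$$

By (9), $(X,A)=\xi$.

For a term $c(A)f(\cdot\,;z(A))$, the trace of the derivative is $\mathcal D_fc+c\sum_i\mathcal D_{\partial f/\partial z_i}z_i$. Since $f_s(x(s))=0$, only variations of the trajectory contribute, and we evaluate them with (12). Radial symmetry and (1) give

$$|\nabla^i\partial_\perp\gamma(y)|\le C_i(1+|y_\perp|)\langle y\rangle^{-5/2}. \tag{16}$$

Hence, near $y(u)$, the function $f_s$ and its spatial derivatives are $O(\langle s-u\rangle^{-5/2}+\lambda\tau^{1/2}\langle s-u\rangle^{-3/2})$. The integral of this against $\langle s-u\rangle$ is $O(1)$, and its second term contributes only $O(\lambda\tau)$. The derivative $\partial_\theta f_s=O(\langle s-u\rangle^{-3/2})$ enters only through $\theta'$.

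We may therefore replace the trajectory by the straight line, at a total cost $O(\lambda^2\tau\mu)$. On the line, $\partial_\perp\gamma=0$ and $\partial_\perp^2\gamma=\gamma'(u)/u$. The term from $\partial f_s/\partial x_\parallel$ vanishes, and those from $\partial f_s/\partial x_\perp$ and $\partial_\theta f_s$ cancel. What remains is

$$\operatorname{tr}\mathcal DX=-g^2\int_Jds\int_0^sdu\;\gamma'(s-u)\,\partial_\perp A(y(s))\cdot A(y(u))+O(\lambda^2\tau\mu).$$

Likewise, since $|X|_u\prec\lambda$, Eq. (12) gives

$$\mathcal D_X\xi=-g^2\int_J\!\int_J\frac{\gamma'(|s-u|)}{|s-u|}\,A(y(s))\cdot A(y(u))\,ds\,du+O(\lambda^2\tau\mu).$$

The first double integral has mean zero. By (4), the second has mean $-\sigma^2\tau+O(1)$. Their fluctuations are $O(\tau^{1/2})$ by (10), so

$$\mathcal D^*X=\xi+O(\lambda^2\tau\mu),\qquad \mathcal D_X\xi=\sigma^2g^2\tau+O(\lambda^2\tau\mu). \tag{17}$$

*(ii) Its size along the earlier steps.* For $i\le3$ and small $H$,

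$$\nabla^iX(y)\prec\lambda\tau^{1/2}w(y),\qquad \nabla^i\mathcal D_HX(y)\prec\lambda\,w(y). \tag{18}$$

To prove the first bound, consider the straight-line version $g\int_JA(y(s))\,\partial_\perp\gamma(y-y(s))\,ds$. It is Gaussian, so by (10) and (16) it and its derivatives are $O(\lambda\tau^{1/2}(1+|y_\perp|)d^{-5/2})$. By (11), restoring the true position and speed adds at most $\mu$ times this bound. Restoring the direction adds $O(\lambda^2\tau^{3/2}d^{-3/2})$.

For the second bound, $H$ changes the coefficient $A/v$ and the position by $O(1/\tau)$, and the direction by $O(\lambda)$. The result is $O(\lambda\tau[w/\tau+\lambda d^{-3/2}])=O(\lambda w)$.

*(iii) Keeping the earlier end points fixed.* On segment $j$ put $L_1=1$, $L_2=(1-u/\tau)\partial_\perp$ and $L_3=\partial_\perp$. Define

$$h_{j,i}(y)=\frac1\tau\int_0^\tau A(y_j(u))\,\big[L_i\gamma(y-x)\big]_{x=y_j(u)}\,du ,$$

where $L_i$ acts on $x$. These directions are small, and for small $H$

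$$\|h_{j',i}\|_j\prec I_{jj'},\qquad \|\mathcal D_Hh_{j',i}\|_j\prec I_{jj'}/\tau,\qquad \mathcal D^*h_{j,i}\prec\tau^{-1/2}. \tag{19}$$

The last bound holds because $\mathcal D^*h_{j,i}$ equals $\tau^{-1}\int A\cdot L_iA\,du$ minus its mean.

Write $p=(j,i)$ and $M_{pp'}=\mathcal D_{h_{p'}}P_p$. By (12) and (10), each diagonal block of $M$ equals

$$-\begin{pmatrix}2\int_{\mathbb R}\gamma^2du&0&0\\0&\sigma^2/3&\sigma^2/2\\0&\sigma^2/2&\sigma^2\end{pmatrix}+O(\mu),$$

and the displayed matrix is invertible. By (13), (19) and admissibility, the other blocks have column sums $O(\mu)$. Thus $M^{-1}$ is bounded on $\ell^1$, whatever the number of steps. Put

$$S_p=\mathcal D_XP_p,\qquad c=M^{-1}S,\qquad \widetilde X=X-\sum_pc_ph_p .$$

Then $\mathcal D_{\widetilde X}P_j=0$ for every $j<k$. By (13) and (18), $\sum_p|c_p|\prec\lambda\tau^{1/2}W$.

The divergence changes by

$$\mathcal D^*\widetilde X-\mathcal D^*X=-\sum_pc_p\,\mathcal D^*h_p+\sum_p\mathcal D_{h_p}c_p .$$

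The first sum is $O(\lambda W)$. For the second, introduce $H_p=\sum_{p'}(M^{-1})_{p'p}h_{p'}$, which is small by the $\ell^1$ bound. Differentiating $Mc=S$ gives

$$\sum_p\mathcal D_{h_p}c_p=\sum_p\mathcal D_{H_p}S_p-\sum_{p,p'}(\mathcal D_{H_p}M_{pp'})\,c_{p'} .$$

By (13), $\mathcal D_{H_p}S_p\prec\|X\|_j/\tau+\|\mathcal D_{H_p}X\|_j$, and these terms sum to $O(\lambda W)$ by (18). Also $\mathcal D_{H_p}M_{pp'}\prec I_{jj'}/\tau$, so the double sum is $O(\lambda\tau^{-1/2}W)$. Finally $\mathcal D_{h_p}\xi\prec\lambda$. With (17), we obtain

$$\begin{aligned}
\mathcal D^*\widetilde X&=\xi+O(\lambda W+\lambda^2\tau\mu),\\
\mathcal D_{\widetilde X}\xi&=\sigma^2g^2\tau+O(\lambda^2\tau^{1/2}W+\lambda^2\tau\mu).
\end{aligned}\tag{20}$$

*(iv) Conditioning.* Let $\psi$ be a smooth, compactly supported approximate delta function on $\mathbb R^3$, and let $G=1$ or $G=\xi$. Since $\widetilde X$ annihilates every $\Phi_j(z_j;A)$, for each admissible $Z$ we have

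$$\mathbb E\Big[\prod_{j<k}\psi\big(z_j^+-\Phi_j(z_j;A)\big)\;\mathcal D^*(\chi G\widetilde X)\Big]=0 .$$

Integrate against a continuous function $\Psi(Z)$ with compact support in the admissible set. The change of variables from $z_j^+$ to $z_j^+-\Phi_j(z_j;A)$ is triangular, with Jacobian one. The divergence is bounded, because of $\chi$, and continuous in $Z$. As $\psi$ shrinks, $Z$ is therefore replaced by the true end points, and

$$\mathbb E\big[\chi G\,\mathcal D^*\widetilde X-\chi\,\mathcal D_{\widetilde X}G-G\,\mathcal D_{\widetilde X}\chi\;\big|\;\mathcal F_k\big]=0 .$$

If new atoms were launched adaptively, apply this to each possible launch sequence. The event that a given sequence occurred is a function of its end points and of variables independent of $A$.

The terms supported on $\{\chi\ne1\}$ contribute at most $\lambda^{-C}e^{-1/\sqrt\delta}$. Inserting (20), and using $\xi\prec\lambda\tau^{1/2}$, gives (15). ∎

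No trajectory longer than $2\tau$ was differentiated. This is why the exponential sensitivity of the motion does not enter.

## IV. Many atoms in the same speckle

**Theorem 2.** *For sufficiently small $\kappa>0$ and all small $\lambda$, the following holds. Launch an atom from a given point, with $\theta$ uniform and $g$ drawn independently from any given distribution on $\lambda/T\le|g|\le\lambda$. Let $\varphi(g,x)\in[0,1]$ be a measurable functional of the path on $0\le s\le T\lambda^{-2}$, with Lipschitz constant $T\lambda^2$ in the supremum norm of $x$. Then, for all $A$ outside a set of probability $e^{-T}$,*

$$\big|\mathbb E_{g,\theta}\,\varphi(g,x)-\mathbb E\,\varphi(g,Y)\big|\le C/T . \tag{21}$$

*The first average is taken at fixed $A$.*

*Proof.* Place the source at the origin. Draw $K=\lceil T^4\rceil$ independent pairs $(g,\theta)$ and run these atoms one after another, each for at most $k_*=\lceil T/\lambda^2\tau\rceil$ steps. The index $k$ now counts the steps of the current atom, while $\mathcal F_k$ and the past in the Lemma include all earlier atoms. Let $\zeta_k=\lambda^2\tau k$.

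We need one property of the process (3). The field $\partial_\theta$ and its brackets $[\partial_\theta,e\cdot\nabla]=e^\perp\cdot\nabla$ and $[\partial_\theta,e^\perp\cdot\nabla]=-e\cdot\nabla$ span all directions uniformly. Under this uniform Hörmander condition, the transition density at small times is bounded by a negative power of time [17]. By scaling, there is $q\ge1$ such that after any time $s\ge\zeta\lambda^{-2}$, with $\zeta\le1$,

$$\text{the transition density of }(\lambda^2Y,\ \vartheta\bmod2\pi)\text{ is at most }C(T^2/\zeta)^q. \tag{22}$$

Put $\delta_1=\delta^{1/(6q)}$ and $\delta_2=\delta_1^{1/(2q)}$.

*(i) Stopping rules.* For each atom we record angles $\hat\theta_k$, starting from $\theta$, and positions $\hat x_k=\lambda^2\tau\sum_{j<k}e(\hat\theta_j)$. Step $k$ is made only if the following conditions hold.

- **(R0)** The end point of the atom's preceding step, if any, obeyed (11), and $\mathbb P(\chi\ne1|\mathcal F_k)\le e^{-1/\sqrt\delta}$.
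- **(R1)** $|\hat\theta_k-\hat\theta_j|\le T(\delta+\zeta_k-\zeta_j)^{2/5}$ for all earlier indices $j$ of this atom.
- **(R2)** $|\hat x_k|\ge3\delta_1$ if $\zeta_k\ge\delta_2$.
- **(R3)** Let $j$ be an earlier index of this atom, or a step made by an earlier atom, with $|\hat x_k-\hat x_j|\le5\delta$. Then either $|\sin(\hat\theta_k-\hat\theta_j)|\ge\delta^{1/3}$, or $j$ belongs to this atom and $\zeta_k-\zeta_j\le\delta_1$.

Let $\nu$ be the first index at which a condition fails, or $k_*$ if there is none. For $k<\nu$ the recorded angle increases by $\xi_k^0$. From $\nu$ on the atom makes no more steps, and its record is completed with independent symmetric increments $\pm\sigma g\sqrt\tau$. For steps actually made, (R0) gives $\hat\theta_k=\theta_k$ and $|\hat x_k-\lambda^2x_k|\le\delta^2$.

*(ii) The rules imply admissibility.* Replace the steps of each atom by the polygon through their starting points, ending with the last segment $y_j$. This moves each segment by less than one. Cut the polygons into strands of length about $\delta\lambda^{-2}$. The total number of strands is $\prec1$. By (R1) and (R3), any two strands are of one of three kinds:

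- *Distant:* they are at least $\delta\lambda^{-2}$ apart.
- *Aligned:* they lie on one arc whose direction varies by less than $1/10$.
- *Transversal:* any tangent of one makes an angle with any tangent of the other whose sine has modulus at least $\delta^{1/3}/2$.

For transversal strands $x,\tilde x$, with closest points at $s_*,\tilde s_*$,

$$|x(s)-\tilde x(\tilde s)|\ge c\,\delta^{1/3}\big(|s-s_*|+|\tilde s-\tilde s_*|\big). \tag{23}$$

Indeed, the chords from the closest points are transversal, and their difference has length at most $2|x(s)-\tilde x(\tilde s)|$.

A distant strand contributes $\prec\lambda$ to $\sum_{j'\ne j}I_{jj'}$. An aligned strand contributes $\prec\tau^{-1}\int_0^\tau\langle u\rangle^{-1/2}du\prec\tau^{-1/2}$, and by (23) so does a transversal one. Since $\tau^{-1/2}=\mu^2$, the past is always admissible.

Next we bound $W_k^a$ for $k<\nu$, using $w\le Cd^{-3/2}$. A distant strand contributes $\prec\lambda$ at each step. A transversal strand contributes $\prec1$, because its signed distance from the reference line changes at a rate at least $c\delta^{1/3}$. By (23), this improves to $|k\tau-s_*|^{-1/2}$ once $|k\tau-s_*|\ge\tau/\delta$. Summed over $k$, each of these two kinds contributes $\prec1/\lambda\tau$.

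On the aligned arc, a point at path distance $\rho$ behind $x_k$ has

$$d\ge c(1+\rho+a\tau),\qquad |y_\perp|\prec\min\{\rho+\tau,\ \lambda\tau^{-1/2}(\rho+\tau)^2\},$$

where the second bound follows from (R0). Integration over $\rho$ gives a contribution $\prec1$ to $W^0_k$. The contribution to $W_k^1$ is

$$\prec\tau^{-3/2}+\lambda^{1/2}\tau^{-1/4}+\lambda\tau^{1/2}\prec\lambda^{11/18}.$$

Since $k_*\prec\lambda^{-14/9}$, we conclude that

$$\sum_{k<\nu}\big(\lambda^2\tau^{1/2}W_k^0+\lambda W_k^1+\lambda^2\tau\mu\big)\prec\lambda^{1/18}. \tag{24}$$

*(iii) Each record is nearly Brownian.* Condition on the earlier atoms and on $(g,\theta)$. Write $\bar\xi_k^a=\mathbb E[\xi_k^a|\mathcal F_k]$, defined for $k\le\nu$ whether or not step $k$ is made. Subtracting $\sum_{j<\min(k,\nu)}\bar\xi_j^0$ from $\hat\theta_k$ leaves a martingale with increments $\prec\lambda\tau^{1/2}$.

By (15), (24) and $\bar\xi_j^0\prec\lambda\tau^{1/2}$, we have $\sum_{j\le\nu}(\bar\xi_j^0)^2\prec\lambda^{1/18}$. The conditional variances of the increments therefore differ from $\sigma^2g^2\tau$ by a total $\prec\lambda^{1/18}$.

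For $k\le\nu$, the subtracted sum is

$$\sum_{j<k}\bar\xi^0_j=\bar\xi_0^0-\bar\xi_k^0+\sum_{j<k}\big(\bar\xi^0_{j+1}-\bar\xi_j^1\big)+\sum_{j<k}\bar\xi_j^1 .$$

The middle sum, stopped at $\nu$, is a martingale of variance $\prec\lambda^{1/18}$. The last sum is $\prec\lambda^{1/18}$ by (15) and (24). By Doob's inequality, the maximum of the whole expression has $L^2$ norm $\prec\lambda^{1/36}$.

The Skorokhod embedding [18] represents a martingale as a Brownian motion at increasing random times. The time increments have conditional means equal to the conditional variances, and second moments bounded by a constant times the fourth moments of the martingale increments. Here the largest deviation of these times from $\sigma^2g^2\tau k$ thus has expectation $\prec\lambda^{1/18}+\lambda^2\tau\sqrt{k_*}\prec\lambda^{1/18}$.

For small $b$, Markov's inequality and the Brownian modulus of continuity now give a coupling with (3) such that, with probability at least $1-\delta$,

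$$\max_k|\hat\theta_k-\vartheta(k\tau)|\le\delta^2,\qquad \max_k|\hat x_k-\lambda^2Y(k\tau)|\le CT\delta^2 . \tag{25}$$

*(iv) Few records break the rules.* Call a completed record *bad* if it violates (R1), (R2) or (R3) at some index. Except with probability $Ce^{-T}$, the Hölder-$2/5$ constant of $\vartheta$, as a function of $\lambda^2s$, is at most $T/2$. Together with (25), this gives (R1).

For (R2), sample the path at spacing $\delta_1$. By (22), a violation has probability at most

$$C\,(T/\delta_1)\,\delta_1^2\,(T^2/\delta_2)^q\le T^C\delta_1^{1/2}.$$

For (R3), sample both paths at spacing $\delta$. A violation produces two sample points within distance $C\delta$, with directions parallel or antiparallel to within $2\delta^{1/3}$. Estimate (22) applies if the two points belong to the current atom. It also applies if one belongs to an earlier atom and $\zeta_k\ge\delta_1$. These cases have total probability at most

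$$CK\,(T/\delta)^2\,\delta^{2+1/3}\,(T^2/\delta_1)^q\le T^C\delta^{1/6}.$$

In the remaining case $\zeta_k<\delta_1$, and (R2) for the earlier atom forces $\zeta_j<\delta_2$. By (R1), the two launch angles then agree modulo $\pi$ to within $CT\delta_2^{2/5}$. Since $\theta$ is uniform, this has probability at most $CKT\delta_2^{2/5}$.

Choose $\kappa$ so small that each of these bounds is below $1/T$. Then, whatever the earlier atoms did, the new record is bad with probability at most $C/T$. By (25), the conditional mean of $\varphi$ on the interpolated record $\lambda^{-2}\hat x$ is within $C/T$ of $\mathbb E\varphi(g,Y)$.

*(v) Concentration.* Apply the Azuma–Hoeffding inequality to the $K$ records. Except with probability $Ce^{-cT^2}$, the fraction of bad records is at most $C/T$, and the sample mean of $\varphi$ over the records is within $C/T$ of $\mathbb E\varphi(g,Y)$.

By Doob's inequality, except with probability $2e^{1/\sqrt\delta}\,\mathbb P(\chi\ne1)$, we have $\chi=1$ and (R0) never fails. Every record that is not bad then follows the true path to the end. The sample mean over the $K$ true paths is therefore also within $C/T$ of $\mathbb E\varphi(g,Y)$.

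At fixed $A$ the true paths are independent and identically distributed. By Hoeffding's inequality, their sample mean is within $1/T$ of $\mathbb E_{g,\theta}\varphi(g,x)$, except with probability $2e^{-2T^2}$. This proves (21). ∎

## V. The density as a function of position and time

Equation (2) shows that atoms in an energy interval of width $\Delta E$ contribute at most $n_0\Delta E/E_F$ to the density, at every point and time. This consequence of the Pauli principle controls trapped and percolating atoms without any knowledge of their motion.

*Proof of Theorem 1(a).* Put

$$\beta=\frac{\kappa}{2(q+6)},\qquad \alpha=\frac\beta3,\qquad \lambda=\varepsilon^{1-\beta},\qquad \ell=\varepsilon^{\kappa/2}l_F .$$

Except with probability $\exp(-c\varepsilon^{-1/2})$, we have $|U|\le\varepsilon^{-1/2}$ within distance $\varepsilon^{-3}$ of $r$ and of the origin. Energies outside $[\varepsilon^\beta E_F,E_F]$ then contribute at most $C\varepsilon^\beta n_0$ to (2), and the same is true of (5). For the other energies, the couplings and the path lengths $v_Et$ lie in the range of Theorem 2.

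The indicator in (2) restricts $|x(t)|$ to a radius that differs from $R_E$ by at most $R\varepsilon^{1/4}\le\ell$. Bound it above by $\varphi_+$, which falls linearly from 1 to 0 between the radii $R_E+2\ell$ and $R_E+3\ell$. Bound it below by $\varphi_-$, which does so between $R_E-3\ell$ and $R_E-2\ell$. Since $1/\ell\le T\lambda^2$, Theorem 2 gives

$$\frac{|n-n_{\rm kin}|}{n_0}\le C\varepsilon^\beta+\int_{\varepsilon^\beta E_F}^{E_F}\frac{dE}{E_F}\;\mathbb P\Big(\big||Y(v_Et)|-R_E\big|\le3\ell\Big). \tag{26}$$

Suppose first that $v_Et\ge\varepsilon^\beta l_F$. The bound of [17], in units of $l_E$, shows that $Y$ has density at most $C\varepsilon^{-(q+4)\beta}l_F^{-2}$. The part of the annulus within distance $v_Et$ of $r$ has area at most $C\ell v_Et$. The probability in (26) is thus at most $C\varepsilon^\beta$.

If instead $v_Et<\varepsilon^\beta l_F$, the probability vanishes unless $\big||r|-R_E\big|\le4\varepsilon^\beta l_F$. By (8), this confines $E/E_F$ to a set of measure at most $C\varepsilon^{\beta-\alpha}$. Hence the right side of (26) is at most $C\varepsilon^{2\alpha}$.

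At fixed $g$ and $\theta$, the path (9) does not depend on $R$, $t$ or $\varepsilon$. Because of the spare margin $\ell$, the same pair $\varphi_\pm$ works when $R$, $v_Ft$ and $\ln\varepsilon$ change by $\varepsilon^{10}$. Polynomially many pairs therefore cover (8), both signs of $V_0$, and a whole dyadic interval of $\varepsilon$. The total failure probability is at most $\varepsilon^{-C}\exp(-\varepsilon^{-\beta})$. ∎

*Proof of (b).* When $|U|\le\varepsilon^{-1/2}$ on $|x|\le\varepsilon^{-3}$, both densities vanish for $|r|>R+2v_Ft$. Integrate the preceding failure probability over $|r|\le\varepsilon^{-3}$. By Markov's inequality, the union of the sets $\mathcal N_\varepsilon$ over a dyadic interval has area at most $\exp(-\varepsilon^{-\beta}/3)$, except with probability $C\exp(-\varepsilon^{-\beta}/3)$. The Borel–Cantelli lemma, applied to the dyadic intervals, gives (b). ∎

*Proof of (c).* Write $l=l_E$. The generator of (3) is $\mathcal L=e\cdot\nabla+l^{-1}\partial_\theta^2$. Let $f$ solve $\partial_sf=(l/2)\Delta f$, with initial value the indicator of a disc smoothed on a scale $\rho\ge l$. Then $|\nabla^if|\le C(\rho^2+ls)^{-i/2}$. For

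$$\tilde f=f+l\,e\cdot\nabla f+\frac{l^2}{4}\Big[(e\cdot\nabla)^2-\frac12\Delta\Big]f,$$

direct substitution gives $|(\partial_s-\mathcal L)\tilde f|\le Cl^2(\rho^2+ls)^{-3/2}$. By Duhamel's formula,

$$|\mathbb Ef(0,Y(s))-f(s,r)|\le Cl/\rho .$$

Bound the sharp disc above and below by two smoothed ones. Under the Gaussian law their expectations differ by at most $C\rho/\sqrt{ls}$. For $s\ge l$, the choice $\rho=l^{3/4}s^{1/4}$ gives a total error $C(l/s)^{1/4}$, and for $s<l$ this bound is trivial. Since $l_E/v_Et\le t_F/t$, integration over $E$ proves (c). ∎

We note three consequences.

*Imaging.* For almost every pattern and small $\varepsilon$, the Pauli bound gives $n\le2n_0$ throughout (8). By (b), the averages of $n$ and $n_{\rm kin}$ over a disc of any fixed radius, even one far smaller than a grain, differ by at most $2\varepsilon^\alpha n_0$ for small $\varepsilon$. This holds for all positions of the disc and all times in (8) simultaneously.

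*Central density.* With $z=R^2/4D_Ft$, Eq. (6) gives, as $z\to0$,

$$\frac{n_{\rm diff}(0,t)}{n_0}=\int_0^1\Big[1-e^{-z(1-u)u^{-5/2}}\Big]du=\Gamma(3/5)\,z^{2/5}\,\big(1+o(1)\big).$$

The limit follows by rescaling $u$ by $z^{2/5}$ and using dominated convergence. The errors in Theorem 1 are negligible against this value when $(R/l_F)^2\ll t/t_F\ll(R/l_F)^{16/3}$, within (8). In that window, with probability at least $1-\exp(-\varepsilon^{-\alpha})$,

$$n(0,t)=\Gamma(3/5)\,n_0\left(\frac{R^2}{4D_Ft}\right)^{2/5}\big(1+o(1)\big). \tag{27}$$

The exponent $2/5$ was found for the averaged density in [1]. Equation (27) establishes it, with its coefficient, at one point of one pattern.

*Finite temperature.* A Fermi distribution is a superposition of filled Fermi seas, with weight equal to minus its derivative, and the dynamics is linear in the distribution. For temperatures up to $E_F/k_B$, apply Theorem 1 to the seas with Fermi energy $uE_F$, where $\varepsilon^{\alpha/10}\le u\le\varepsilon^{-\alpha/10}$. By the Pauli bound and the logarithmic growth of $U$, any other sea has density at most $n_0[u+\varepsilon^{1/3}\ln(2+u)]$. The weight decays exponentially at large $u$, so these seas contribute at most $C\varepsilon^{\alpha/10}n_0$. Theorem 1 therefore holds for the superposed profiles, with a smaller $\alpha$.

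## VI. Conclusions

We have derived the density of an expanding Fermi gas from the classical equations of motion in a two-dimensional speckle. The diffusion formula of [1] for $\eta\gg1$, proposed there for the ensemble average, holds in almost every individual pattern when $|V_0|\ll E_F$. It needs no cutoff, and Eq. (5) extends it to the ballistic stage. The deviations caused by caustics, trapped atoms and the non-Gaussian statistics of the light are bounded together by a power of $|V_0|/E_F$. Theorem 2 gives a single-realization form of the Kesten–Papanicolaou limit, beyond the kinetic time, for a potential that is not mixing.

The result has definite limits. The classical limit is taken first, so the regime $\eta\lesssim1$ and Anderson localization are not covered. The exponent $\alpha$ is small and has not been optimized. The time range contains a diverging number of transport times, but is finite at fixed disorder. Finally, the error is measured relative to $n_0$, so the far tail of the cloud is not resolved.
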